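\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Goldie Ranks of the\\ Quantized Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Goldie rank is determined for every primitive quotient of the simply
connected quantized enveloping algebra $U_q(\g)$, with $\g$ simple and $q$
transcendental. It is the common denominator of certain rational numbers read
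off from the characters of the simple highest weight modules. No restriction
is placed on the highest weight. When the weight has a classical counterpart,
the rank is shown to equal that of the corresponding quotient of $U(\g)$. The
main tool is a uniqueness and integrality property of dimension functions,
valid for any prime noetherian algebra with an integrable action of $U_q(\g)$.
\end{abstract}

\section{Introduction and motivation}

In 1977 Duflo~\cite{Duf} proved that every primitive ideal in the enveloping
algebra of a complex simple Lie algebra $\g$ is the annihilator of a simple
highest weight module $L$. The quotient by such an ideal has a ring of
fractions of the form $M_n(D)$, with $D$ a division ring. The integer $n$, its
Goldie rank, takes the place of $\dim L$ when $L$ is infinite dimensional. In
1980 Joseph~\cite{Jos80} showed that these ranks are values of polynomials in
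the highest weight, and he computed the polynomials up to scale factors.
Fifteen years later Joseph and Letzter~\cite{JL95} extended Duflo's theorem to
the quantized enveloping algebra $U=U_q(\g)$. To our knowledge the Goldie
ranks have remained undetermined in the quantum case. They cannot simply be
read off at $q=1$. A deformation may remove zero divisors, so that
specialization gives only an upper bound, and a highest weight of $U$ need not
have a classical counterpart at all.

We shall determine all these ranks. For a subquotient $N$ of $V\otimes L$,
where $L$ is simple of highest weight $\Lambda$ and $V$ is finite dimensional
of type~1, consider the specialized character
\[
p_N(t)=\sum_{\nu\in P}\dim N_{\Lambda+\nu}\;t^{-2(\nu,\rho)},\qquad 0<t<1 .
\]
Here $P$ is the weight lattice and $\rho$ is half the sum of the positive
roots. This is a rational function, and it is bounded near $t=1$ by a multiple
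of $p_L(t)$. Hence
\begin{equation}
(N:L)=\lim_{t\to1}\,p_N(t)/p_L(t)                               \label{ratio}
\end{equation}
is a non-negative rational number. Let $\delta(L)$ be the least common
denominator of the numbers $(L':L)$, where $L'$ runs over the composition
factors of all the modules $V\otimes L$. We shall find that $\delta(L)$ is
finite and that \emph{for every primitive ideal $\mathfrak P$ of $U$ the
Goldie rank is given by}
\begin{equation}
\rk(U/\mathfrak P)=\min\{\delta(L)\;:\;\Ann_UL=\mathfrak P\}.    \label{main}
\end{equation}
The minimum is over the finitely many simple highest weight modules with
annihilator $\mathfrak P$. We shall deduce that \emph{quantization does not
change the rank}: for $q=\exp\hbar$ and any complex weight $\lambda$ of $\g$,
\begin{equation}
\rk\bigl(U/\Ann L(q^\lambda)\bigr)
=\rk\bigl(U(\g)/\Ann L(\lambda)\bigr).                           \label{same}
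\end{equation}

In Section~2 we fix the notation and state the facts we need about induction
and about orders. More details can be found in the article by Andersen, Polo
and Wen~\cite{APW} and in the books by Joseph~\cite{Jos95} and by McConnell
and Robson~\cite{MR}. In Section~3 we show that the Goldie rank of a prime
noetherian algebra with an action of $U$ can be recovered from any non-zero
dimension function on its equivariant modules. In Section~4 we apply this to
the function (\ref{ratio}) and obtain the ranks for the locally finite part of
$U$. To pass to $U$ itself one must adjoin square roots of Cartan elements,
and in Section~5 we show that this does not increase the rank. In Section~6 we
take the classical limit and prove (\ref{same}). The last section contains a
comparison with earlier work.

\section{Notation and preliminary facts}

Let $\g$ have rank $l$, simple roots $\alpha_i$, fundamental weights
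$\omega_i$, Weyl group $W$ and $d$ positive roots. The short roots have square
length $2$. We write $\nu>0$ if $\nu$ is a non-empty sum of simple roots. Let
$k$ be an algebraically closed field of characteristic zero and let $q\in k$
be transcendental over $\mathbb Q$. We fix compatible rational powers of $q$.
The Hopf algebra $U$ has the usual generators $E_i$, $F_i$ and $K_\mu$, with
$\mu\in P$. We set $K_i=K_{\alpha_i}$ and use the conventions
\[
K_\mu E_iK_{-\mu}=q^{(\mu,\alpha_i)}E_i,\quad
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
By the classical case we mean $k=\C$ and $U=U(\g)$. Sections 2--4 are written
so as to cover it as well, since it is needed in Section~6.

By a $G$-module we mean a sum of finite dimensional $U$-modules of type~1. The
letter $V$ always denotes a finite dimensional one. By a $B$-module we mean a
locally finite $P$-graded module of type~1 over the Hopf subalgebra $U^{\ge0}$
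generated by the $E_i$ and the $K_\mu$. The one-dimensional $B$-module of
weight $\nu$ is $k_\nu$. A non-zero weight vector killed by all the $E_i$ is
called singular. Every non-zero $B$-module contains one. We let $U$ act on
$\Hom_k(M,N)$ by $(u\phi)(m)=u_{(1)}\phi(S(u_{(2)})m)$, so that composition is
$U$-linear and
\begin{equation}
\Hom_U\bigl(X,\Hom_k(M,N)\bigr)=\Hom_U(X\otimes M,N).             \label{adj}
\end{equation}
The same applies to $U^{\ge0}$. The functor $V\otimes-$ has a left and a right
adjoint, given by tensoring with the two duals of $V$.

Let $H^0$ be induction, the right adjoint of the restriction from $G$-modules
to $B$-modules, and let $H^j$ be its derived functors. They commute with
direct sums and have the following properties~\cite[\S\S2, 5]{APW}:
\begin{gather}
H^j=0\quad\text{for }j>d,                                          \label{cd}\\
H^j(X\otimes M)=X\otimes H^j(M),\qquad H^j(M\otimes X)=H^j(M)\otimes X,
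                                                                 \label{tens}\\
H^j(k_{-\lambda})=0\quad\text{for $j>0$ and $\lambda$ dominant}. \label{kempf}
\end{gather}
In (\ref{tens}) $X$ is any $G$-module. For $\lambda$ dominant,
$H^0(k_{-\lambda})$ is the simple module of lowest weight $-\lambda$. In
particular $\dim H^0(k_{-n\rho})=(n+1)^d$.

Let $\tau_\nu$ be the standard basis of the group ring $\Z[P]$ and let
$\mathfrak j$ be the ideal generated by the elements $\ch V-\dim V$. The
quotient $\Z[P]/\mathfrak j$ is the Grothendieck ring of the classical flag
variety~\cite{Pit,Ste}, and $\tau_\rho$ is the class of an ample line bundle
of degree $d!$. If $\xi\in\Z[P]$ represents the class of a point, then
\begin{equation}
(\tau_\nu-1)\,\xi\in\mathfrak j\quad(\nu\in P),\qquad
(\tau_\rho-1)^d-d!\,\xi\in\mathfrak j .                         \label{point}
\end{equation}
It will be essential that $\xi$ has integer coefficients.

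Finally, let $A$ be a prime noetherian ring with ring of fractions $Q$. For a
finitely generated right module $M$ let $\rk M$ be the length of
$M\otimes_AQ$. Then $\rk A$ is the Goldie rank. If $M\ne0$ is torsion-free, it
is faithful, it embeds in a free module, and $\End_AM$ is a left and right
order in the simple artinian ring $\End_Q(M\otimes_AQ)$~\cite[Ch.~3]{MR}. It
follows that
\begin{equation}
\Hom_A(M,N)\neq0,\qquad \rk(\End_AM)=\rk M                     \label{orders}
\end{equation}
for non-zero finitely generated torsion-free $M$ and $N$. By the Faith--Utumi
theorem~\cite[\S3.2]{MR}, the Goldie rank of a prime Goldie ring is the
largest index of nilpotency of its nilpotent elements. It is therefore
monotone under inclusions of such rings, and it equals $1$ only for domains.

\section{Dimension functions and the Goldie rank}

Let $A$ be a prime noetherian algebra which is a $G$-module, with $U$-linear
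product and unit. A $(G,A)$-module is a finitely generated right $A$-module
$X$ which is a $G$-module in such a way that $X\otimes A\to X$ is $U$-linear.
We define $(B,A)$-modules similarly. A dimension function assigns to each
$(G,A)$-module $X$ a real number $e(X)\ge0$, is additive on exact sequences,
and satisfies
\begin{equation}
e(V\otimes X)=\dim V\cdot e(X).                                   \label{dim}
\end{equation}
We shall show that \emph{every dimension function has the form}
\begin{equation}
e(X)=c\,\rk X,                                                   \label{uniq}
\end{equation}
\emph{and that $c$ is a linear combination of values of $e$ with integer
coefficients.} Thus the values of $e$ generate the group $c\,\Z$.

We begin with a remark on an arbitrary algebra $R$ in the category of
$B$-modules. Let $a,b\in R$ be non-zero weight vectors and let $r,s$ be
maximal with $E_i^ra\ne0$ and $E_i^sb\neq0$. The $q$-binomial expansion of
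$\Delta E_i^n$ gives
\begin{equation}
E_i^{r+s}(ab)=\gamma\,(E_i^ra)(E_i^sb),\qquad E_i^{r+s+1}(ab)=0,  \label{top}
\end{equation}
with $\gamma\ne0$. From this we deduce that if $R$ has zero divisors, then two
singular vectors have zero product. Indeed, by taking top components for a
total group order on $P$ we find non-zero weight vectors with $ab=0$. Among
the pairs of non-zero weight vectors $a'\in U^{\ge0}a$, $b'\in U^{\ge0}b$ with
$a'b'=0$, choose one for which the sum of the weights has maximal height. This
is possible because the two spaces are finite dimensional. By (\ref{top}) both
$a'$ and $b'$ are singular.

Every $(B,A)$-module $M$ is a quotient of $M_0\otimes A$ for a finite
dimensional $B$-module $M_0$. Hence $\Hom_A(M,N)\subset\Hom_k(M_0,N)$ is a
$B$-module for any $(B,A)$-module $N$. The same holds with $G$ in place of
$B$. By (\ref{adj}) a singular vector of weight $\nu$ in $\Hom_A(M,N)$ is a
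non-zero morphism of $(B,A)$-modules
\begin{equation}
k_\nu\otimes M\longrightarrow N .                                 \label{map}
\end{equation}
By (\ref{orders}) such a morphism exists, for some $\nu$, whenever $M$ and $N$
are non-zero and torsion-free.

Now choose a non-zero torsion-free $(B,A)$-module $I$ of minimal rank. The
image of a singular vector of $\End_AI$ is a non-zero $(B,A)$-submodule of
$I$, so it has the rank of $I$. The kernel is then torsion-free of rank zero
and vanishes. Thus singular vectors are injective and their products are
non-zero. By the remark above $\End_AI$ is a domain, and (\ref{orders}) gives
\begin{equation}
\rk I=1 .                                                         \label{one}
\end{equation}

Next we extend $e$ to $(B,A)$-modules. Set
$M\tw\lambda=k_{-\lambda}\otimes M$. We say that something holds for large
$\lambda$ if it holds on a translate of the dominant cone of $P$. We claim
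that for large $\lambda$
\begin{equation}
H^j(M\tw\lambda)=0\quad(j>0)                                    \label{serre}
\end{equation}
and that $H^0(M\tw\lambda)$, with the action of $A$ given by (\ref{tens}), is
finitely generated. For $M=M_0\otimes A$ this follows from (\ref{tens}) and
(\ref{kempf}), since $M_0$ is filtered by one-dimensional modules. In general
take an exact sequence $0\to M'\to M_0\otimes A\to M\to0$. For large $\lambda$
and $j>0$ it gives $H^j(M\tw\lambda)=H^{j+1}(M'\tw\lambda)$. So (\ref{serre})
follows from (\ref{cd}) by descending induction on $j$, for all $M$ at once.
Then $H^0(M\tw\lambda)$ is a quotient of $H^0(M_0\tw\lambda)\otimes A$, which
proves the claim.

We may therefore define, for large $\lambda$,
\[
f_M(\lambda)=e\bigl(H^0(M\tw\lambda)\bigr).
\]
We identify two functions which agree for large $\lambda$, and we let $\Z[P]$
act by $(\tau_\nu f)(\lambda)=f(\lambda+\nu)$. By (\ref{serre}), $f_M$ is
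additive in $M$. The module $V\otimes M\tw\lambda$ has a filtration in which
$M\tw{\lambda-\nu}$ occurs $\dim V_\nu$ times. Equations (\ref{tens}),
(\ref{dim}) and (\ref{serre}) now give
\[
\sum_\nu\dim V_\nu\,f_M(\lambda-\nu)=\dim V\cdot f_M(\lambda).
\]
In other words $\mathfrak jf_M=0$. By the first relation in (\ref{point}) the
function $\xi f_M$ is a constant, which we call $\bar e(M)$. It is additive in
$M$, it is unchanged when $M$ is replaced by $k_\nu\otimes M$, and it is an
integer combination of values of $e$. By the second relation the $d$-th
difference of $n\mapsto f_M(n\rho)$ is eventually $d!\,\bar e(M)$. Therefore
\begin{equation}
\bar e(M)=\lim_{n\to\infty}n^{-d}f_M(n\rho)\;\ge\;0 .             \label{pos}
\end{equation}
For a $(G,A)$-module $X$ we have $f_X(n\rho)=(n+1)^de(X)$ by (\ref{tens}) and
(\ref{dim}), and so $\bar e(X)=e(X)$.

It remains to compare $\bar e$ with the rank. If $M$ and $N$ are torsion-free
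of rank one, the morphism (\ref{map}) is injective, and (\ref{pos}) applied to
its cokernel gives $\bar e(M)\le\bar e(N)$. By symmetry $\bar e$ has the same
value $c=\bar e(I)$ on all such modules. If $M$ is torsion-free of rank $n>0$,
a non-zero morphism $k_\nu\otimes M\to I$ has a torsion-free image of rank one
and a torsion-free kernel of rank $n-1$. By induction $\bar e(M)=cn$. An
arbitrary $M$ is the quotient of $M_0\otimes A$ by a submodule, and both of
these are torsion-free. Hence $\bar e=c\rk$ in general. This proves
(\ref{uniq}), and $c=\bar e(I)$ is an integer combination of values of $e$.

\section{The highest weight modules}

A weight is now any character $\Lambda$ of the group of the $K_\mu$, or in the
classical case any linear form on the Cartan subalgebra. We write the group of
weights additively and identify $\nu\in P$ with $K_\mu\mapsto q^{(\mu,\nu)}$.
Let $M(\Lambda)$ be the Verma module, $L(\Lambda)$ its simple quotient and
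$\chi_\Lambda$ its central character. Let $\cF\subset U$ be the locally finite
part for the adjoint action. Classically $\cF=U$.

We need the following results of Joseph and Letzter~\cite{JL94,JL95}, for
which see also~\cite[Ch.~7, 8]{Jos95}; the classical versions are
in~\cite{Dix}. The algebra $\cF$ is noetherian. One has
$\chi_\Lambda=\chi_{\Lambda'}$ if and only if $2(\Lambda+\rho)$ and
$2(\Lambda'+\rho)$ are conjugate under $W$. Every primitive ideal of $U$ is
the annihilator of some $L(\Lambda)$. Finally,
\begin{equation}
\Ann_\cF M(\Lambda)=\cF\ker\chi_\Lambda,\qquad
\dim\Hom_U(V,\cF/\cF\ker\chi_\Lambda)=\dim V_0 .                   \label{JL}
\end{equation}
In the quantum case $\cF$ contains the elements
\begin{equation}
c_i=K_{-2\omega_i},\qquad E_ic_i,\qquad F_iK_ic_i ,                \label{ci}
\end{equation}
the last two being non-zero multiples of $\ad E_i(c_i)$ and $\ad F_i(c_i)$.
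The $c_i$ separate the weights of $L(\Lambda)$, so an $\cF$-submodule of
$L(\Lambda)$ is a $U$-submodule. Hence $\Ann_\cF L(\Lambda)$ is primitive, and
in particular prime.

Fix a coset of $P$ in the group of weights. Let $\cO$ be the category of
weight modules of finite length whose composition factors are $L(\Lambda)$
with $\Lambda$ in this coset. Only finitely many weights share a central
character. It follows as usual that $\cO$ contains the Verma modules, that it
is stable under $V\otimes-$, and that the character of $N\in\cO$ is a finite
sum
\[
\ch N=\sum_{\nu\in P}a_\nu\ch M(\Lambda+\nu),\qquad a_\nu\in\Z .
\]
This explains why $p_N(t)$ is rational. We denote by $\cL(M,N)$ the largest
$G$-submodule of $\Hom_k(M,N)$.

We first recall the construction of Bernstein and Gelfand~\cite{BG}, whose
quantum version is due to Joseph and Letzter~\cite{JL95}. Call $\Lambda$
maximal if $\chi_{\Lambda+\nu}\ne\chi_\Lambda$ for all $\nu>0$, and set
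$M=M(\Lambda)$ for such a weight. Then $\Hom_U(M,N)$ is the $\Lambda$-weight
space of the generalized $\chi_\Lambda$-component of $N$. So $M$ is projective
in $\cO$, as is $V\otimes M$. The space $\Hom_U(M,M(\Lambda+\nu))$ has
dimension one for $\nu=0$ and vanishes otherwise, whence
\begin{equation}
\dim\Hom_U(V\otimes M,N)=\sum_\nu a_\nu\dim V_\nu .              \label{mult}
\end{equation}
Taking $N=M$ and comparing with (\ref{JL}) we find
\begin{equation}
\cF_\Lambda:=\cF/\Ann_\cF M=\cL(M,M).                            \label{onto}
\end{equation}

The functor $\Gamma N=\cL(M,N)$ is exact by (\ref{adj}), and its values are
equivariant right $\cF_\Lambda$-modules. Its left adjoint is
$TX=X\otimes_{\cF}M$. Both functors commute with $V\otimes-$. By (\ref{onto})
the unit
\begin{equation}
X\longrightarrow\Gamma TX                                        \label{unit}
\end{equation}
is bijective for $X=V\otimes\cF_\Lambda$. By right exactness it is bijective
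for every $(G,\cF_\Lambda)$-module. If $L$ is simple and $X\subset\Gamma L$ is
a non-zero finitely generated equivariant submodule, then $TX\to L$ is onto,
and hence $X=\Gamma TX\to\Gamma L$ is onto. So $\Gamma L$ is zero or a simple
$(G,\cF_\Lambda)$-module. It follows that all $\Gamma N$, and thus all
$(G,\cF_\Lambda)$-modules, have finite length as equivariant modules.

We can choose $\Lambda$ in the coset so that $\Gamma$ is an equivalence. Take
a homomorphism $k^*\to\mathbb Q$ which sends $q$ to $1$, or classically a
$\mathbb Q$-linear projection $\C\to\mathbb Q$. It induces a $W$-equivariant
homomorphism $\re$ from the weights to $P\otimes\mathbb Q$ which is the
identity on $P$. The length of $\re\Lambda+\rho$ depends only on
$\chi_\Lambda$. Choose $\Lambda$ so that $x=\re\Lambda+\rho$ is strictly
dominant. Then $|x+\nu|>|x|$ for $\nu>0$, so $\Lambda$ is maximal. For
$N=L(\Lambda+\mu)$ we have $a_\mu=1$. Any other $\nu$ with $a_\nu\neq0$
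satisfies $\mu-\nu>0$ and $|x+\nu|=|x+\mu|$, and so
\[
|\nu|^2-|\mu|^2=2(x,\mu-\nu)>0 .
\]
The sum of the $a_\nu$ over the orbit $W\mu$ is therefore $1$. Orbit sums are
linear combinations of characters, so (\ref{mult}) is non-zero for some $V$.
Thus $\Gamma$ kills no simple module. By (\ref{unit}) it kills the kernel and
the cokernel of $T\Gamma N\to N$, and it is an equivalence.

We now show that \emph{for every simple $L\in\cO$ the algebra $\cL(L,L)$ is
prime Goldie, with}
\begin{equation}
\rk\cL(L,L)=\delta(L).                                             \label{LL}
\end{equation}
Choose $\Lambda$ as above and let $X=\Gamma L$. The right annihilator
$J\subset\cF$ of $X$ is stable under the adjoint action. Set $A=\cF/J$. By
(\ref{unit}) the annihilator of $TA=M/JM$ is $J$. The annihilators of the
composition factors of $TA$ are thus stable ideals which contain $J$ and whose
product lies in $J$. Since $X\mathfrak a=X$ for any stable ideal
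$\mathfrak a\not\subset J$, one of them equals $J$. Hence $A$ is prime.

For a finite dimensional $G$-submodule $X_0\subset X$, the action
$X_0\otimes A\to X$ is adjoint to a morphism $A\to X_0^*\otimes X$, whose
kernel is the annihilator of $X_0$. These kernels have zero intersection and
$A$ has finite length as a $(G,A)$-module. So one of them vanishes.
Consequently the $(G,A)$-modules are exactly the subquotients of the modules
$V\otimes X$, and $T$ identifies them with the subquotients of the modules
$V\otimes L$. Therefore
\[
e(Y)=(TY:L)
\]
is a dimension function. Since $e(X)=1$, Equation (\ref{uniq}) shows that
$\rk X>0$ and that the numbers $(L':L)$ generate the group $(\rk X)^{-1}\Z$.
That is, $\delta(L)=\rk X$.

Because $\rk X>0$, the $G$-module $\Hom_A(X,A)$ is non-zero. By adjunction
there is a non-zero morphism from $X$ to some $V\otimes A$. It is injective,
so $X$ is torsion-free. The natural algebra homomorphism
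$\cL(L,L)\to\End_AX$ is bijective, since applying $\Hom_U(V,-)$ to it gives
the bijection $\Hom(V\otimes L,L)\to\Hom(V\otimes X,X)$ defined by $\Gamma$.
Equation (\ref{LL}) now follows from (\ref{orders}).

Finally, let $J=\Ann_\cF L_0$ for a simple $L_0\in\cO$, and again write
$A=\cF/J$. We claim that
\begin{equation}
\rk(\cF/J)=\min\{\delta(L)\;:\;\Ann_\cF L=J\},                  \label{mainF}
\end{equation}
and that the minimum is attained in $\cO$. For each such $L$ we have
$A\subset\cL(L,L)$, so $\rk A\le\delta(L)$. To find an $L$ which gives
equality we follow Duflo~\cite{Duf} and Joseph~\cite{Jos80b}. This time choose
a maximal $\Lambda$ in the coset with the central character of $L_0$. By
(\ref{JL}), $A$ is a $(G,\cF_\Lambda)$-module. Let $Y\subset A$ be a simple
equivariant submodule and let $L$ be a simple quotient of $TY$. The $U$-linear
maps $TA\leftarrow TY\to L$ give maps
\[
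A=\Gamma TA\;\longleftarrow\;Y=\Gamma TY\;\longrightarrow\;\Gamma L
\]
which are also linear for the left action of $\cF$ by composition. The second
is non-zero by adjunction and hence bijective. Thus $\Gamma L$ is isomorphic,
as a bimodule, to a non-zero ideal of the prime ring $A$, and its left
annihilator is $J$. The images of the maps in $\Gamma L$ span $L$. It follows
that $\Ann_\cF L=J$ and that $\cL(L,L)$ embeds in $\End_AY$. By (\ref{LL}) we
obtain $\delta(L)\le\rk Y\le\rk A$, as required.

\section{The square roots of the Cartan elements}

In this section we are in the quantum case. Let $L$ be a simple highest weight
module and let $A\subset\bar U$ be the images of $\cF\subset U$ in $\End_kL$.
We shall show that
\begin{equation}
\rk\bar U=\rk A .                                                  \label{UF}
\end{equation}
If $L$ is finite dimensional, then $A$, $\bar U$ and $\cL(L,L)$ all equal
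$\End_kL$. Then (\ref{UF}) is clear, and (\ref{main}) follows from (\ref{LL}).
We suppose from now on that $L$ is infinite dimensional.

We first check that
\begin{equation}
E_iy\ne0\quad\text{in $\bar U$, for all non-zero $y\in A$.}       \label{reg}
\end{equation}
Let $\mathfrak t$ be the set of $y\in A$ with $E_i^my=0$ for some $m$. It is a
right ideal. It is also a left ideal, because $ua=\ad u_{(1)}(a)\,u_{(2)}$ and
$\ad E_i$ is locally nilpotent on $A$. Suppose that $\mathfrak t\ne0$. Then
$\mathfrak tL=L$, and since $\mathfrak t$ is finitely generated as a right
ideal, $E_i^mL=0$ for some $m$. A simple highest weight module of the $i$-th
copy of quantum $\mathfrak{sl}_2$ which is killed by $E_i^m$ has dimension at
most $m$. Hence $K_i$ has finitely many eigenvalues on $L$. This makes $E_j$
nilpotent on $L$ whenever $(\alpha_i,\alpha_j)\ne0$. The Dynkin diagram is
connected, so every $K_j$ has finitely many eigenvalues and $L$ is finite
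dimensional. This contradiction proves (\ref{reg}).

The automorphisms $\sigma_i=\ad K_{-\omega_i}$ of $A$ commute, fix the regular
elements $c_j$ and satisfy $c_ia=\sigma_i^2(a)c_i$. We can therefore adjoin to
$A$ commuting elements $\kappa_1,\dots,\kappa_l$ with
\[
\kappa_ia=\sigma_i(a)\kappa_i,\qquad\kappa_i^2=c_i .
\]
We obtain a noetherian algebra $\tilde A=\bigoplus A\kappa^\epsilon$, where
$\epsilon$ runs over $\{0,1\}^l$. Its localization at the regular elements of
$A$ is $\tilde Q=\bigoplus Q\kappa^\epsilon$.

By (\ref{map}) and (\ref{one}) there is a $B$-stable right ideal $I\subset A$
of rank one. The algebra $\cE=\End_AI$ is an order in the division ring
$D=\End_Q(IQ)$. Let $n=\rk A$. Since $Q\cong(IQ)^n$ as a right module, we have
\[
\tilde Q\cong M_n(\tilde D),\qquad\tilde D=\End_{\tilde Q}(I\tilde Q).
\]
Left multiplication by $\kappa^\epsilon$ maps $IQ$ bijectively onto
$IQ\kappa^\epsilon$, because $I$ is stable under the $\sigma_i$. If we use the
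same letters for the operators of left multiplication, then
$\tilde D=\bigoplus D\kappa^\epsilon$. Here $\kappa_i^2=c_i$ is an element of
weight zero of $\cE$, and conjugation by $\kappa_i$ acts on $\cE$ as
$K_{-\omega_i}$. So $\tilde\cE=\bigoplus\cE\kappa^\epsilon$ is a $P$-graded
subalgebra of $\tilde D$, with $\kappa_i$ of degree zero.

We show that $\tilde\cE$ is a domain by means of a string valuation, of the
kind used by Berenstein and Zelevinsky~\cite{BZ}. For non-zero $a\in\cE$ let
$v(a)\in\Z^l$ be the lexicographically largest $(r_1,\dots,r_l)$ such that
$E_l^{r_l}\cdots E_1^{r_1}$ does not kill $a$ in the $B$-module $\cE$. Clearly
$v(a+b)\le\max(v(a),v(b))$. By (\ref{top}), $v(ab)=v(a)+v(b)$ for weight
vectors. In $A$ we have $\ad E_j(c_i)=0$ for $j\ne i$ and
$(\ad E_i)^2(c_i)=0$, while $\ad E_i(c_i)$ is a non-zero multiple of $E_ic_i$.
Left multiplication $A\to\Hom_A(I,A)$ is $U^{\ge0}$-linear, and $E_ic_iI\ne0$
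by (\ref{reg}). Therefore
\begin{equation}
v(c_i)=(0,\dots,0,1,*,\dots,*),                                   \label{tri}
\end{equation}
with the $1$ in the $i$-th place.

Assign to $a\kappa^\epsilon$ the value $v(a)+\frac12\sum_i\epsilon_iv(c_i)$.
These values add when homogeneous terms are multiplied. By (\ref{tri}), terms
with different $\epsilon$ have values which are different modulo $\Z^l$. A
non-zero homogeneous element of $\tilde\cE$ thus has a unique term of largest
value. In a product of two such elements, the product of the leading terms has
a strictly larger value than every other product of terms, and it cannot
cancel. Since $P$ can be ordered, $\tilde\cE$ is a domain.

If $xy=0$ in $\tilde D$, there are non-zero $s,t\in\cE$ with
$sx,yt\in\tilde\cE$. Hence $\tilde D$ too is a domain. It is finite
dimensional over $D$, so it is a division ring. We conclude that $\tilde Q$ is
simple artinian of rank $n$.

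Consider the homomorphism $\tilde A\to\bar U$ which is the identity on $A$ and
sends $\kappa_i$ to $K_{-\omega_i}$. If its kernel $\mathfrak k$ were
non-zero, $\mathfrak k\tilde Q$ would be a non-zero two-sided
ideal~\cite[2.1.16]{MR} and thus all of $\tilde Q$. Then $\mathfrak k$ would
contain a regular element of $A$, which is absurd. So $\tilde A\subset\bar U$.
By (\ref{ci}), $\bar U$ is the localization of $\tilde A$ at the regular
normal element $c_1\cdots c_l$. Its ring of fractions is therefore $\tilde Q$,
and (\ref{UF}) is proved.

The argument gives a little more. Every element of $U$ can be written as
\[
\sum_\epsilon f_\epsilon\,K_{-\sum\epsilon_i\omega_i}\,(c_1\cdots c_l)^{-m},
\qquad f_\epsilon\in\cF,
\]
and it kills $L$ if and only if each $f_\epsilon$ does. Hence two infinite
dimensional simple highest weight modules have the same annihilator in $U$ if
and only if they have the same annihilator in $\cF$. Equations (\ref{mainF})
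and (\ref{UF}) now give (\ref{main}).

\section{The classical limit}

Let $k=\bigcup_m\C((\hbar^{1/m}))$ and $q=\exp\hbar$. A complex weight
$\lambda$ defines the weight $q^\lambda:K_\mu\mapsto\exp\hbar(\lambda,\mu)$.
Two such weights have the same central character if and only if the classical
weights do. For a complex vector space $X$ we write
$\hat X=\bigcup_mX((\hbar^{1/m}))$. Drinfeld~\cite{Dri} showed that the
$\hbar$-adic quantized enveloping algebra $U_\hbar$ admits an algebra
isomorphism
\[
\varphi:U_\hbar\longrightarrow U(\g)[[\hbar]]
\]
which is the identity modulo $\hbar$ and on the Cartan subalgebra. It induces
a homomorphism $U\to\widehat{U(\g)}$, which we also call $\varphi$.

If $N$ is a classical highest weight module, $N\otimes k$ becomes through
$\varphi$ a $U$-module with the same character. The weight spaces are finite
dimensional, and a linear map between them which is surjective or injective
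modulo $\hbar$ remains so over $k$. Applied to the $F_i$ this shows that
$N\otimes k$ is generated by its highest weight vector. Applied to the $E_i$
it shows that $N\otimes k$ is simple when $N$ is. We have recovered the well
known identities
\[
M(q^\lambda)=M(\lambda)\otimes k,\qquad L(q^\lambda)=L(\lambda)\otimes k .
\]
Characters determine composition factors, so
\begin{equation}
\delta(L(q^\lambda))=\delta(L(\lambda)).                       \label{deltas}
\end{equation}

We must also compare the sets over which the minimum in (\ref{mainF}) is
taken. We claim that
\begin{equation}
\Ann_\cF L(q^\lambda)=\Ann_\cF L(q^\mu)\quad\Longleftrightarrow\quad
\Ann L(\lambda)=\Ann L(\mu).                                      \label{ann}
\end{equation}
An element $u$ kills $L(q^\lambda)$ if and only if all the coefficients of the
series $\varphi(u)$ kill $L(\lambda)$. This gives the implication from right
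to left.

Conversely, suppose that the left-hand equality holds. Then $\lambda$ and
$\mu$ have the same central character. Let $\eta$ be a maximal weight with
this central character, so that $q^\eta$ is maximal as well. By (\ref{JL})
both $L(\lambda)$ and $L(\mu)$ are modules over $R=U(\g)/\Ann M(\eta)$. Let
$\mathfrak a\subset R$ be the annihilator of $L(\lambda)$, and let
$a\in\mathfrak a$ lie in the finite dimensional $\ad\g$-submodule $V$. The
adjoint action of $U_\hbar$ on $\mathfrak a[[\hbar]]$ gives, through
$\varphi^{-1}$, an action of $\g$ which deforms the classical one. Since
$\mathfrak a$ is a direct sum of finite dimensional modules, Whitehead's lemma
gives $\mathrm{Ext}^1_\g(V,\mathfrak a)=0$. The inclusion of $V$ therefore
lifts order by order to a $\g$-linear map $V\to\mathfrak a[[\hbar]]$. The
image $\tilde a$ of $a$ generates a finite dimensional $G$-module, so it acts
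on $M(q^\eta)$ as an element of $\cL(M(q^\eta),M(q^\eta))$. By (\ref{onto}) it
acts as some $f\in\cF$. Since $M(\eta)$ is a faithful $R$-module,
$\varphi(f)=\tilde a$ in $\hat R$. Hence $f$ kills $L(q^\lambda)$, and so also
$L(q^\mu)$. The constant term $a$ then kills $L(\mu)$. By symmetry (\ref{ann})
follows.

By (\ref{deltas}) and (\ref{ann}), the minimum in (\ref{mainF}), taken over
the coset $\lambda+P$, is the same in the quantum and in the classical case.
Together with (\ref{UF}) this proves (\ref{same}).

For $\lambda\in P\otimes\mathbb Q$ the equality (\ref{same}) holds for every
$k$ and $q$ as in Section~2. Indeed, the quotient of $U$ is then defined over
the algebraic closure of $\mathbb Q(q)$. By the Nullstellensatz the largest
index of nilpotency does not change under an extension of algebraically closed
fields.

\section{Conclusions}

Formula (\ref{main}) expresses the Goldie rank, with no undetermined factor,
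through the characters of the simple modules. The two extreme cases are easily
read off. If $L$ is finite dimensional, then $(L':L)=\dim L'/\dim L$, a
one-dimensional $L'$ occurs, and $\delta(L)=\dim L$. If $L$ is a simple Verma
module, then $p_{L'}/p_L$ is a Laurent polynomial with integer coefficients
and $\delta(L)=1$. In general a primitive ideal of $U$ is completely prime if
and only if it is the annihilator of some $L$ for which all the numbers
$(L':L)$ are integers.

Equation (\ref{same}) carries the classical results over to the weights
$q^\lambda$. Joseph's polynomials~\cite{Jos80} compute the quantum ranks, with
the same normalization. For $\mathfrak{sl}_n$ this includes the explicit
formulas of Brundan~\cite{Bru}. By M\oe glin's theorem~\cite{Moe}, the
annihilator of $L(q^\lambda)$ in $U_q(\mathfrak{sl}_n)$ is completely prime
exactly when that of $L(\lambda)$ is induced from a character of a parabolic
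subalgebra.

Two earlier works are close to the method of Section~3. With $e=\rk$, the
result of that section says that the ranks of the equivariant modules have
greatest common divisor $1$. This is a quantum counterpart, at the generic
point, of Merkurjev's theorem~\cite{Mer} that for a simply connected group the
equivariant Grothendieck group of a variety maps onto the ordinary one. The
passage through the Borel subgroup and the flag variety comes from that
theory. Losev and Panin~\cite{LP} used equivariant Azumaya algebras and their
indices to bound classical Goldie ranks in terms of modules over finite
$W$-algebras. The argument given here needs neither $W$-algebras nor
associated varieties, and for this reason it applies to the weights without a
classical limit. The difficulty treated in Section~5 has no classical
analogue.

We have assumed throughout that $q$ is transcendental and that $U$ is the
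simply connected form, which is the setting of the results quoted in
Section~4. We make no claim for algebraic $q$ or for the subalgebra generated
by the $E_i$, $F_i$ and $K_i^{\pm1}$ alone.

\end{document}
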